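\documentclass[a4paper,11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\T}{\mathcal{T}}
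\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\nc}{\nabla^{nc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}\ }

\title{\textbf{Conformal holonomy is Ricci-flat cone holonomy in any dimension
and signature, with an application to twistor spinors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every real-analytic conformal structure, of any dimension $n\geq 3$
and any signature, has locally and off a singular set a Ricci-flat
Fefferman--Graham ambient metric whose holonomy algebra is exactly the conformal
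holonomy algebra. This was known for odd $n$. For even $n$ the ambient metric is
not unique and may contain logarithms, and we prove that its free data can always
be chosen so as to preserve the holonomy. Hence conformal holonomy algebras of
analytic structures are pseudo-Riemannian holonomy algebras. Up to trivial
summands they are precisely the holonomy algebras of analytic Ricci-flat cones.
We also parametrize the ambient metrics which preserve the holonomy, and show that
a non-zero obstruction tensor confines the holonomy algebra to four explicit
families. As an application, analytic twistor spinors in any signature are locally,
off a singular set, boundary values of Killing spinors, and every analytic generic
3-distribution in dimension 6 has ambient metrics with holonomy $Spin(3,4)$.
\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold of dimension $n=p+q\geq 3$ with a conformal
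structure $c$ of signature $(p,q)$. The normal Cartan connection of $c$ induces a
metric connection $\nc$ on the standard tractor bundle $\T(M)$. Its holonomy algebra
$\hol(M,c)\subset\so(p+1,q+1)$ governs the Einstein metrics in $c$, the twistor
spinors and the normal conformal Killing forms, see \cite{BJ}. One would like to
know which algebras arise and which geometries belong to them. Since $\T(M)$ is not
a tangent bundle, the theory of metric holonomy does not apply directly, and these
questions have mostly been treated one reduction at a time.

Among the irreducible reductions, $\su(r,s)$ characterizes Fefferman spaces
\cite{CG,Leit08}, while $\g_{2(2)}$ and $\spin(3,4)$ characterize generic
distributions in dimensions 5 and 6 \cite{Bry,HS}. Partial classifications are given
in \cite{Alt,ADL}. In the reducible case the geometry is known off a singular set.
An invariant line gives an Einstein metric in $c$, and an invariant non-degenerate
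subspace gives a product of Einstein metrics \cite{Arm,Leit05}. Lischewski \cite{Lis},
extending \cite{LN}, showed that an invariant totally lightlike subspace gives a
Walker metric with isotropic Ricci tensor. This describes the geometry attached to
the stabilizer of the subspace. It leaves open which subalgebras of the stabilizer
occur and what they mean.

A uniform answer would follow if conformal holonomy were the holonomy of a metric.
The natural candidate is the Ricci-flat ambient metric of Fefferman and Graham
\cite{FG},
\begin{equation}\label{amb}
\tg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g\in c,
\end{equation}
which lives on $\R_+\times M\times\R$ near $\rho=0$. For odd $n$ its Taylor series is
unique. In this case Graham and Willse \cite{GW} extended all parallel tractors to
parallel ambient tensors, and \v{C}ap, Gover, Graham and Hammerl \cite{CGGH} proved
that for analytic $c$ the two holonomy algebras agree.

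For even $n$ both results stop below the order $\rho^{n/2}$. At this order the
obstruction tensor $\Ob$ produces a logarithm, and a tensor $h$ enters which is not
determined by $g$ and is called the \emph{ambiguity}. A general $h$ destroys the
holonomy reduction. Good choices are known for special classes, among them Einstein
metrics \cite{Leit05,Lei}, special Einstein products \cite{GL} and Fefferman spaces,
see \cite{GW}. Ambient metrics for the Walker metrics of \cite{Lis} are studied in
\cite{ALLN}. On the other hand, \cite[Section 4]{GW} contains parallel tractors for
which no choice of $h$ works. For Bryant's conformal structures \cite{Bry}, it is
asked in \cite{GW} whether ambient metrics of holonomy $Spin(3,4)$ exist, and in
\cite{ALN} how many there are. Finally, Alt, Di Scala and Leistner \cite{ADL} point
out that no conformal holonomy group is known which fails to be a pseudo-Riemannian
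holonomy group.

Our main result settles the even-dimensional problem, for all holonomy algebras and
without any assumption on $\Ob$. In its statement $\E\subset TM$ is the holonomy
distribution of Leistner and Lischewski \cite{LL}, defined in \eqref{defE} below.

\begin{theorem}\label{main}
Let $(M,c)$ be a connected conformal manifold of dimension $n\geq 3$ and arbitrary
signature, and let $g\in c$. There is an open and dense subset $M_0\subset M$ each of
whose points has a neighbourhood $U$ with the following properties.
\begin{enumerate}
\item[(a)] Over $U$ there is a formal ambient metric whose Levi-Civita connection
reduces to $\hol(M,c)$ to infinite order. In particular, all parallel tractors on $M$
extend simultaneously to tensors which are parallel to infinite order.
\item[(b)] If $g$ is real-analytic, this ambient metric $\tg$ can be chosen
convergent. It is then Ricci-flat on each of the two sides
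$\R_+\times U\times\{0<\pm\rho<\epsilon\}$, and on each of them
\[
\hol(\tg)=\hol(M,c)\quad\text{as subalgebras of }\so(p+1,q+1).
\]
\item[(c)] For even $n$, the ambiguities for which (a) holds form an affine space over
the trace-free and divergence-free sections of $S^2\E$ on $U$.
\end{enumerate}
\end{theorem}

For odd $n$ this is the result of \cite{GW,CGGH}, with $M_0=M$. For even $n$ the
examples of \cite{GW} show that the singular set $M\setminus M_0$ cannot be avoided.

Off $\rho=0$, the metric \eqref{amb} is a cone $\pm ds^2+s^2g_{\mathrm E}$ over an
Einstein metric $g_{\mathrm E}$. So the classification of conformal holonomy becomes a
problem about metrics, also for representations which are not completely reducible.

\begin{theorem}\label{cone}
The conformal holonomy algebra of a connected real-analytic conformal manifold of
signature $(p,q)$, $p+q\geq3$, is the holonomy algebra of a real-analytic Ricci-flat
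cone of signature $(p+1,q+1)$. For a smooth conformal manifold the same is true of the
local conformal holonomy algebra at every point of an open and dense subset.
\end{theorem}

Conversely, the holonomy representation of a Ricci-flat cone, with a trivial line
added, is the conformal holonomy representation of its base \cite{Arm,Leit05}. In the
analytic category the two classes of representations therefore agree up to trivial
summands. We make no claim that the trivial line can be dropped, and
Theorem~\ref{cone} says nothing about the global holonomy of a structure which is
merely smooth.

The proof also shows when the ambient metric of Theorem \ref{main} can fail to be
smooth or unique. For a totally lightlike subspace $N$ we write its stabilizer as
$(\gl(N)\oplus\so(N^\perp/N))\ltimes(N\wedge N^\perp)$. If $N$ carries a symplectic
form, $\Lambda^2_0N$ is the trace-free part of $\Lambda^2N$.

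\begin{theorem}\label{list}
Let $(M,c)$ be a connected smooth conformal manifold of dimension $n=2m\geq4$. Suppose
that $\hol(M,c)$ is none of the following:
\begin{enumerate}
\item[(I)] $\so(p+1,q+1)$, or $\spin(3,4)\subset\so(4,4)$;
\item[(II)] $\su(r,s)\subset\so(2r,2s)$, or $\fsl(m+1,\R)\subset\so(m+1,m+1)$;
\item[(III)] $(\fs\oplus\fk)\ltimes(N\wedge N^\perp)$, where $N$ is totally lightlike,
$\dim N\geq2$, $\fs$ is $\fsl(N)$ or $\fsp(N)$, and $\fk$ is a subalgebra of
$\R\,\mathrm{id}_N\oplus\so(N^\perp/N)$;
\item[(IV)] $\fsp(N)\ltimes\Lambda^2_0N$ or $\csp(N)\ltimes\Lambda^2_0N$, where
$N=N^\perp$.
\end{enumerate}
Then $\Ob=0$, and the formal ambient metric in Theorem \ref{main}(a) is unique, free of
logarithms and defined over all of $M_0$.
\end{theorem}

This sharpens \cite{LL}, where $\Ob=0$ is proved for several particular reductions.

Our other subject is the twistor equation
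$\nabla_Z\varphi+\frac1nZ\cdot D^g\varphi=0$ on a space- and time-oriented spin
manifold. In \cite{Lis} its real solutions in signatures $(2,2)$, $(3,2)$ and $(3,3)$
are described by means of the orbit structure of the spinor module. Theorem \ref{main}
needs no such information and gives a conformal version of B\"ar's cone construction
\cite{Baer} in every signature.

\begin{theorem}\label{twistor}
Let $(M,g)$ be a connected pseudo-Riemannian spin manifold, $n\geq3$.
\begin{enumerate}
\item[(a)] If $g$ is real-analytic, each point of an open and dense subset has a
neighbourhood $U$ which is the conformal infinity of an Einstein metric $g_{\mathrm E}$
on $U\times(0,\epsilon)$ with the following property. The twistor spinors of $(U,g)$
are exactly the boundary values of the parallel spinors of the cone over
$g_{\mathrm E}$. Thus all of them come from Killing spinors of $g_{\mathrm E}$.
\item[(b)] If $n$ is even and $\Ob\not\equiv0$, every twistor spinor on $M$ becomes
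parallel after a local conformal change off a singular set, unless $\hol(M,[g])$ is
$\spin(3,4)$ or of type (II) or (IV).
\item[(c)] Let $[g]$ be Bryant's conformal structure of a real-analytic generic
3-distribution $\D$ on a 6-manifold, with $g$ analytic. Near every point there are
Ricci-flat ambient metrics whose holonomy algebra equals $\spin(3,4)$. Those to which
the twistor spinor defining $\D$ extends are parametrized by the divergence-free
analytic sections of $S^2\D$.
\end{enumerate}
\end{theorem}

The plan is the following. Section \ref{basic} writes the ambient connection as a curve
of connections on $\T(M)$. This curve solves the Yang--Mills equation, which carries a
holonomy reduction through every order but one. Section \ref{algebra} contains the
algebraic result needed to pass the remaining order; it is the heart of the paper.
Theorems \ref{main}--\ref{list} are proved in Section \ref{proofs}, and
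Theorem~\ref{twistor} in Section \ref{spinors}.

\section{Basic facts about tractors and ambient metrics}\label{basic}

We identify bivectors with skew endomorphisms by
$(a\wedge b)v=\la a,v\ra b-\la b,v\ra a$, and symmetric tensors with self-adjoint
endomorphisms. A metric $g\in c$ splits $\T(M)=\R X\oplus TM\oplus\R Y$. Here $X$ and
$Y$ are lightlike and orthogonal to $TM$, $\la X,Y\ra=1$, and the line $\R X$ does not
depend on $g$. With $P=\frac1{n-2}\big(\Ric-\frac{\mathrm{scal}}{2(n-1)}g\big)$ one has
\begin{equation}\label{trac}
\nc_iX=\partial_i,\qquad
\nc_i\partial_j=\nabla^g_i\partial_j-P_{ij}X-g_{ij}Y,\qquad
\nc_iY=P(\partial_i).
\end{equation}
By a \emph{reduction} we mean a $\nc$-parallel bundle of subalgebras
$\h\subset\so(\T(M))$ which contains the values of the curvature $R^{nc}$. By the
Ambrose--Singer theorem, $\hol(M,c)$ is the smallest reduction. Following \cite{LL} we
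attach to $\h$ the subspaces
\begin{equation}\label{defE}
\E_x=\{Z\in T_xM\mid X\wedge Z\in\h_x\}.
\end{equation}

Put $\lambda=\log|\rho|$. We use formal power series in $\rho$ whose coefficients are
polynomials in $\lambda$, and $O(\rho^k)$ denotes such a series divisible by $\rho^k$. A
\emph{formal ambient metric} is an expression \eqref{amb} with
\[
g_\rho=g+\sum_{0\leq l<j}g^{(j,l)}\rho^j\lambda^l
\]
whose Ricci tensor vanishes as a formal series. The following is known from
\cite[Chapter 3, in particular Theorem 3.10]{FG} and, for convergence in the presence of
logarithms, from Kichenassamy \cite{Kic}.
\begin{enumerate}
\item[(A1)] Always $g^{(1,0)}=2P$. For odd $n$ there is exactly one formal ambient
metric, and it has no logarithms.
\item[(A2)] Let $n=2m$. The terms with $j<m$ are free of logarithms and determined by
$g$, and so is the trace of $g^{(m,0)}$. The only logarithmic term with $j=m$ is
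$g^{(m,1)}\rho^m\lambda$, and $g^{(m,1)}$ is a non-zero multiple of $\Ob$. The
trace-free part $h$ of $g^{(m,0)}$ is the ambiguity. There is a 1-form $\delta(g)$,
natural in $g$, such that formal ambient metrics correspond bijectively to trace-free
symmetric solutions of $\dv h=\delta(g)$. If $\Ob=0$, no logarithms occur.
\item[(A3)] If $g$ and, for even $n$, also $h$ are real-analytic, the series converges.
That is, near each point the $g^{(j,l)}$ extend holomorphically to a common complex
neighbourhood, on which $|g^{(j,l)}|\leq C^j$.
\end{enumerate}
On trace-free symmetric tensors, $\dv$ has surjective symbol at every non-zero covector,
in any signature. So $\dv h=\delta(g)$ has local solutions, and analytic ones if $g$ is
analytic.

Write $'$ for $\partial_\rho$. At $t=1$ the Levi-Civita connection of \eqref{amb} is
\cite[(3.16)]{FG}
\begin{equation}\label{chr}
\begin{aligned}
\tn_i\partial_j&=\nabla^{g_\rho}_i\partial_j-\tfrac12(g_\rho')_{ij}\,\partial_t
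+(\rho g_\rho'-g_\rho)_{ij}\,\partial_\rho,
&\tn_i\partial_t&=\partial_i,\\
\tn_i\partial_\rho&=\tfrac12g_\rho^{-1}g_\rho'(\partial_i),
\qquad \tn_\rho\partial_\rho=\tn_t\partial_t=0,
&\tn_\rho\partial_t&=\partial_\rho .
\end{aligned}
\end{equation}
At $t=1$, $\rho=0$ we put $\partial_t=X$ and $\partial_\rho=Y$, which turns \eqref{chr}
into \eqref{trac}. We identify the ambient tangent space at $(t,x,\rho)$ with $\T_x(M)$
by parallel transport, first in $\rho$ and then in $t$. At $t=1$ the frame
$\partial_t,\partial_i,\partial_\rho$ becomes
\begin{equation}\label{frame}
X+\rho Y,\quad u^{-1}\partial_i,\quad Y,\qquad\text{where }
u'=-\tfrac12g_\rho^{-1}g_\rho'\,u,\quad u|_{\rho=0}=\mathrm{id}.
\end{equation}
Since $\tn(t\partial_t)=\mathrm{id}$, the curvature satisfies $\tR(\partial_t,\cdot)=0$,
and in our trivialization the connection does not depend on $t$. So
$\tn_t=\partial_t$, $\tn_\rho=\partial_\rho$ and
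\[
\tn_i=\nc_i+A_i,\qquad A=O(\rho),
\]
where the coefficients of the series $A$ are 1-forms on $M$ with values in
$\so(\T(M))$. If $F$ is the curvature of $\nc+A$ for fixed $\rho$, then
\begin{equation}\label{curv}
\tR(\partial_t,\cdot)=0,\qquad \tR(\partial_\rho,\partial_i)=A_i',\qquad
\tR(\partial_i,\partial_j)=F_{ij}.
\end{equation}
We call $\tg$ \emph{adapted} to a reduction $\h$ if all coefficients of $A$ take values
in $\h$. This is the meaning of Theorem \ref{main}(a). A parallel tractor annihilated by
$\h$ is then parallel for $\tn$ when it is extended constantly in $t$ and $\rho$.

\begin{lemma}\label{conv}
Let $\tg$ be an ambient metric with analytic data, restricted to one side
$\R_+\times U\times\{0<\pm\rho<\epsilon\}$, where the ball $U$ and $\epsilon$ are small.
Then its holonomy algebras form a reduction $\widetilde\h$ over $U$ to which $\tg$ is
adapted, and $\widetilde\h$ is contained in every other such reduction.
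\end{lemma}

\begin{proof}
Consider the Banach algebra of series $\sum_{l\leq j}a_{jl}\rho^j\lambda^l$ with
holomorphic matrix coefficients and finite norm $\sum\sup|a_{jl}|\,\eta^j$. By (A3) it
contains $g_\rho^{-1}g_\rho'$ for small $\eta$, with norm bounded as $\eta\to0$.
Integration in $\rho$ has norm at most $\eta$, because $\int_0^\rho\rho^j\lambda^l$ is a
sum of $l+1\leq j+1$ terms $\rho^{j+1}\lambda^i$ with coefficients of modulus at most
$1/(j+1)$. So Picard iteration shows that $u$ converges. Hence $A$ converges, and it
tends to zero with all $x$-derivatives as $\rho\to0$.

The bundle $\widetilde\h$ is $\tn$-parallel. So it does not depend on $t$ and $\rho$, and
it is preserved by $\nc+A$. It contains the values of $F$ and $A'$. Letting $\rho\to0$ we
see that it is $\nc$-parallel and contains the values of $R^{nc}$. It contains the
coefficients of $A$ because asymptotic expansions are unique. If $\tg$ is adapted to
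$\h$, then $\h$ is $\tn$-parallel and contains the values of $\tR$ by \eqref{curv}. Hence
$\widetilde\h\subset\h$ by the Ambrose--Singer theorem.
\end{proof}

\section{Curvature tensors along a lightlike vector}\label{algebra}

In this section $V$ is a complex vector space of even dimension $\geq6$ with a
non-degenerate symmetric form, $\g=\so(V)=\Lambda^2V$, and $\h\subset\g$ is any
subalgebra. The inner product on $\g$ is $\la\xi,a\wedge b\ra=\la\xi a,b\ra$. A
\emph{curvature tensor} is a self-adjoint map $T\colon\g\to\g$ which satisfies the first
Bianchi identity. We write
\begin{gather*}
T(a,b)=T(a\wedge b),\qquad T(a,b,v,w)=\la T(a,b)v,w\ra,\\
\Ric_T(a,b)=\tr\big(w\mapsto T(w,a)b\big).
\end{gather*}
$K(\h)$ is the space of curvature tensors with $T(\g)\subset\h$, or equivalently with
$T(\h^\perp)=0$. If $\xi\wedge\eta=0$ in $\Lambda^4V$, then
$\xi\odot\eta=\la\xi,\cdot\ra\eta+\la\eta,\cdot\ra\xi$ is a curvature tensor with Ricci
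endomorphism $\xi\eta+\eta\xi$.

For a lightlike vector $X\neq0$ put $\chi=\la X,\cdot\ra$ and
\[
\fa=\fa_X=X\wedge X^\perp,\qquad \fp=\fa^\perp=X\wedge V+\Lambda^2X^\perp .
\]
Let $Y$ be lightlike with $\chi(Y)=1$, and let $V'=\{X,Y\}^\perp\cong X^\perp/\C X$. Then
$\g=\fp\oplus Y\wedge V'$. The self-adjoint maps of $\g$ which vanish on $\fp$ form the
space $S^2\fa$, so they are curvature tensors. They correspond to the self-adjoint
endomorphisms $\kappa$ of $V'$:
\begin{equation}\label{Tk}
T_\kappa(Y,z)=X\wedge\kappa(z)\quad(z\in V'),\qquad
\Ric_{T_\kappa}=-(\tr\kappa)\,\chi\otimes\chi .
\end{equation}
A statement holds for \emph{generic} $X$ if it holds on a non-empty Zariski open subset
of the lightcone. The lightcone is irreducible, so such a subset spans $V$. Our goal is:

\begin{proposition}\label{key}
Let $\h\neq\g$. For generic $X$ the subspace $\{z\in V'\mid X\wedge z\in\h\}$ is totally
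lightlike, and the following holds. For every Ricci-flat curvature tensor $T$ with
$T(\fp)\subset\h$ there is a trace-free $\kappa$ such that $T-T_\kappa\in K(\h)$.
\end{proposition}

We use two classical results.
\begin{enumerate}
\item[(B1)] An irreducible complex subalgebra of $\gl(N)$ which contains an element of
rank one, and so is of infinite type, equals $\fs$ or $\fs\oplus\C\,\mathrm{id}$, with
$\fs=\fsl(N)$ or $\fsp(N)$. This is due to Cartan, see \cite{GQS}.
\item[(B2)] If $\h\neq\g$ is irreducible, every $T\in K(\h)$ is Einstein. It is also
$\h$-invariant, unless $\h=\spin(7,\C)$ on $\C^8$ or $\h=\fsl(2,\C)\oplus\fsp(2k,\C)$ on
$\C^2\otimes\C^{2k}$, $k\geq2$.
\end{enumerate}
Statement (B2) is the Berger--Simons theorem for a compact real form of the semisimple
algebra $\h$. If that form is not transitive on the sphere, $T$ is invariant by
\cite{Sim}, and hence Einstein. Otherwise the group is $Spin(7)$, $Sp(1)Sp(k)$ or
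$Spin(9)$, for which see \cite[Chapters 10 and 14]{Besse}.

\begin{lemma}\label{ricci}
Let $T\in K(\h)$, and let $N\subset V$ be $\h$-invariant.
\begin{enumerate}
\item[(a)] $T(N,N^\perp)=0$ and $\Ric_T(N,N^\perp)=0$.
\item[(b)] If $N\subset N^\perp$, $v\in N$ and $z\in V$, then $T(v,z)\in N\wedge V$ and
$\tr\big(T(v,z)|_N\big)=\Ric_T(z,v)$.
\item[(c)] If $\h\neq\g$, $X$ is generic and $\Ric_T=f\chi\otimes\chi$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $N\wedge N^\perp\subset\h^\perp$. For $v\in N$ the map
$w\mapsto T(w,z)v$ has image in $N$, so its trace $\Ric_T(z,v)$ can be computed on $N$.
There the map vanishes if $z\in N^\perp$, which gives (a). If $N\subset N^\perp$, it
agrees on $N$ with $T(v,z)$ by the Bianchi identity. The same identity gives
$T(w,w',v,z)=0$ for $w,w'\in N^\perp$, that is,
$T(v,z)\in(\Lambda^2N^\perp)^\perp=N\wedge V$. This proves (b). For irreducible $\h$, (c)
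follows from (B2). Otherwise take $0\neq N\neq V$ and $X\notin N\cup N^\perp$ in (a).
\end{proof}

\begin{lemma}\label{linear}
Let $T$ be a curvature tensor with $T(\fp)\subset\h$, and put $\fe=T(\h^\perp\cap\fp)$.
Then $\fe\subset\h\cap\fa$, and there is a $\kappa$ with
$(T-T_\kappa)(\h^\perp)\subset\fe$.
\end{lemma}

\begin{proof}
As $T$ is self-adjoint, $T(\h^\perp)\subset\fp^\perp=\fa$. So $\fe\subset\h\cap\fa$ and
$\fe^\perp\supset\h^\perp+\fp$. The form $\la T\cdot,\cdot\ra$ on $\h^\perp\times\fe^\perp$
vanishes if either argument lies in $\fp$. It therefore descends to $W_1\times W_2$, where
$W_1\subset W_2$ are the images of $\h^\perp$ and $\fe^\perp$ in $\g/\fp$. It is symmetric
on $W_1\times W_1$, so it extends to a symmetric form on $\g/\fp$. This extension is the
required $T_\kappa$.
\end{proof}

The two lemmas prove Proposition \ref{key} when $\h\cap\fa_X=0$ for generic $X$. The
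remaining subalgebras can be listed. For totally lightlike $N$ we choose a decomposition
$V=N\oplus V_0\oplus N^*$, with $N^*$ totally lightlike and $V_0=(N\oplus N^*)^\perp$. We
put $\gl(N)=N\wedge N^*$ and $\fn=N\wedge N^\perp$. The stabilizer of $N$ is
$\fq=\fn^\perp=(\gl(N)\oplus\so(V_0))\ltimes\fn$, and $N\wedge V=\gl(N)\ltimes\fn$ is an
ideal of $\fq$.

\begin{proposition}\label{class}
If $\h\cap\fa_X\neq0$ for generic $X$, then one of the following holds.
\begin{enumerate}
\item[(I)] $\h=\g$, or $\h=\spin(7,\C)$ and $\dim V=8$.
\item[(II)] $V=N\oplus N^*$ and $\fsl(N)\subset\h\subset\gl(N)$.
\item[(III)] $\fs\ltimes\fn\subset\h\subset
(\fs\oplus\C\,\mathrm{id}_N\oplus\so(V_0))\ltimes\fn$, where $\dim N\geq2$ and $\fs$ is
$\fsl(N)$ or $\fsp(N)$.
\item[(IV)] $V=N\oplus N^*$ and
$\fsp(N)\ltimes\Lambda^2_0N\subset\h\subset\csp(N)\ltimes\Lambda^2N$, but
$\Lambda^2N\not\subset\h$.
\end{enumerate}
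In (III) and (IV), $N$ is the only minimal invariant subspace.
\end{proposition}

\begin{proof}
Let $X$ be generic and $0\neq\xi=X\wedge e\in\h$ with $e\perp X$.

\step{1}{Irreducible $\h\neq\g$.}
The tensor $\xi\odot\xi\in K(\h)$ is not invariant, since otherwise the plane spanned by
$X$ and $e$ would be. By (B2) it remains to exclude $\fsl(2,\C)\oplus\fsp(2k,\C)$. If
$a\neq0$, the matrix $a\otimes1+1\otimes b$ has an invertible off-diagonal block in a
suitable basis of $\C^2$, so its rank is at least $2k\geq4$. Hence $\xi=1\otimes b$ with
$b$ of rank one. Then $X$, which lies in the image of $\xi$, is a decomposable tensor. For
$k\geq2$ a generic lightlike vector is not.

\step{2}{Two minimal invariant subspaces.}
Let $N\neq0$ be invariant and pick $v\in N$ with $\chi(v)\neq0$. Then
$\xi v=\chi(v)e-\la e,v\ra X$ lies in $N$. So we can always choose $e\in N$.

If $N\neq N'$ are minimal, then $\xi=X\wedge e=X\wedge e'$ with $e\in N$ and $e'\in N'$,
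and $e-e'$ is a non-zero multiple of $X$. Hence $V=N\oplus N'$, the components $X_1,X_2$
of $X$ are orthogonal to $X$, and
\begin{equation}\label{line}
\h\cap\fa=\C\,X_1\wedge X_2 .
\end{equation}
Let $\pi$ be the projection onto $N$. The quadratic form $\la\pi v,v\ra$ vanishes on the
lightcone, so it equals $\gamma\la v,v\ra$ for some $\gamma$, and $\pi-\gamma$ is skew. Its
spectrum $\{1-\gamma,-\gamma\}$ is symmetric, so $\gamma=\frac12$ and both eigenspaces are
totally lightlike. The elements $X_1\wedge X_2$ span $\fsl(N)$. This is (II).

\step{3}{One minimal invariant subspace $N\neq V$.}
Here $N\subset N^\perp$, because $N^\perp\neq0$ is invariant. With $e\in N$, the element
$\xi\in N\wedge V$ acts on $N$ as the nilpotent rank one map $v\mapsto\chi(v)e$. So
$\dim N\geq2$, and by (B1) $\h$ acts on $N$ as $\fs$ or $\fs\oplus\C\,\mathrm{id}$. The
ideal $\h\cap(N\wedge V)$ acts as a non-central ideal, which contains $\fs$. Therefore
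$\h$ contains a Levi factor of $\fs\ltimes\fn$. By Malcev's theorem we may choose $N^*$ so
that $\fs\subset N\wedge N^*$ is this factor.

Write $X=X_++X_0+X_-$ according to $V=N\oplus V_0\oplus N^*$. Then $X_-\wedge e\in\fs$, and
so $(X_++X_0)\wedge e\in\h\cap\fn$. The image of $\h\cap\fn$ in
$\fn/\Lambda^2N=N\otimes V_0$ is an $\fs$-submodule, hence of the form $N\otimes V_1$. As
$X_0\in V_1$ for generic $X$, we have $V_1=V_0$. If $V_0\neq0$, then
$[\fn,\fn]=\Lambda^2N$, so $\fn\subset\h$ and we are in case (III).

Let $V_0=0$, so that $\dim N\geq3$. If $\fs=\fsl(N)$, the irreducible $\fs$-module
$\Lambda^2N$ does not occur in $\gl(N)$. Since $N^*$ is not invariant,
$\Lambda^2N\subset\h$, which is (III) again. If $\fs=\fsp(N,\omega)$, then $e$ is a multiple
of the $\omega$-dual of $X_-$. For generic $X$ the element $X_+\wedge e$ of
$\h\cap\Lambda^2N$ has rank two, so it is not a multiple of $\omega^{-1}$. Hence
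$\Lambda^2_0N\subset\h$, and we are in case (III) or (IV).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\xi=X\wedge z\in\h$ with $z\in V'$, then $\xi\odot\xi\in K(\h)$ has Ricci tensor
$-2\la z,z\ra\chi\otimes\chi$. So $z$ is lightlike by Lemma \ref{ricci}(c). By the same
lemma and \eqref{Tk}, whenever $T-T_\kappa$ takes values in a given proper subalgebra,
$\kappa$ is trace-free and $T-T_\kappa$ is Ricci-flat. It is therefore enough to find any
$\kappa$ with $T-T_\kappa\in K(\h)$. Note that subtracting $T_\kappa$ does not change
$T|_\fp$. By Lemma \ref{linear} we may assume that $\h$ is listed in
Proposition \ref{class}.

\step{1}{Type (I).}
Here $\h=\spin(7,\C)$ is the stabilizer of a half-spinor $\psi$ of non-zero length. For
dual bases $e_\alpha,e^\alpha$ of $V$ one has the standard identity
\[
\sum\nolimits_\alpha e^\alpha\cdot T(e_\alpha,z)\psi=\pm\tfrac12\Ric_T(z)\cdot\psi=0 .
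\]
Let $z\in V'$, and take the basis consisting of $Y$ and a basis of $X^\perp$. Since
$T(\fp)\psi=0$, the identity reads $X\cdot T(Y,z)\psi=0$. The kernel $\Sigma$ of $X$ in the
half-spin module is totally lightlike of dimension 4. So $\psi\notin\Sigma=\Sigma^\perp$,
and $T(Y,z)\psi$ lies in the 3-dimensional space $\Sigma\cap\psi^\perp$. This space contains
$\fa\psi=X^\perp\cdot(X\cdot\psi)$. The annihilator in $V$ of the non-zero spinor
$X\cdot\psi$ is totally lightlike, so $\dim\fa\psi\geq7-4=3$. Hence
$T(Y,z)\psi\in\fa\psi$. It follows that $T(\g)\subset\h+\fa$, that is,
$T(\h^\perp\cap\fp)=0$. Now Lemma \ref{linear} applies.

\step{2}{Type (II).}
Let $\fl=\gl(N)$, so that $\fl^\perp=\Lambda^2N\oplus\Lambda^2N^*$. By Lemma \ref{ricci}, a
Ricci-flat element of $K(\fl)$ has values in $\fsl(N)$. So it suffices to treat $\h=\fl$.
Let $\xi=X_1\wedge X_2=X\wedge X_2$. By Lemma \ref{linear} and \eqref{line} there are a
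$\kappa$ and a linear form $\phi$ on $\fl^\perp$ such that $T'=T-T_\kappa$ equals
$\phi(\cdot)\,\xi$ on $\fl^\perp$.

On $N$ we have $\xi v=-\chi(v)X_1$, so the Bianchi identity for three vectors of $N$ says
that $\chi\wedge\phi=0$ on $N$. In the same way $\chi\wedge\phi=0$ on $N^*$. Hence there is a
$w\in V$ with $\phi=\la\eta,\cdot\ra$ for $\eta=X\wedge w$. Then $T''=T'-\xi\odot\eta$ is a
curvature tensor which vanishes on $\fl^\perp$. With $\chi_2=\la X_2,\cdot\ra$, its Ricci
tensor has the form
\[
f\,\chi\otimes\chi-\chi(w)\,(\chi\otimes\chi_2+\chi_2\otimes\chi).
\]
By Lemma \ref{ricci}(a) it vanishes on $N^*\times N^*$, which gives $f=0$, and on
$N\times N$, which gives $\chi(w)=0$. So $\eta\in\fa$, and $T-T''\in S^2\fa$ as required.

\step{3}{Type (III) with $\fs=\fsl(N)$.}
Choose $Y\in N$, and put $L=N\cap V'$ and $L'=N^\perp\cap V'$. Then
$\fn=Y\wedge L'+L\wedge L'$. As $\h\subset\fq=\fn^\perp$, we have $\la T\fp,\fn\ra=0$. After
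subtracting some $T_\kappa$ we may assume that $T(Y,z,Y,z')=0$ for all $z,z'\in V'$. For
$z\in V'$, $l\in L$ and $w\in L'$ the Bianchi identity gives
\[
T(Y,z,l,w)=-T(Y,l,w,z)-T(Y,w,z,l)=0,
\]
because each term on the right pairs $\fn$ with $\fp$. Thus $T(\fn)=0$. So $T\in K(\fq)$,
and $T$ is still Ricci-flat. By Lemma \ref{ricci}(b),
\begin{equation}\label{slN}
T(N,V)\subset\fsl(N)\ltimes\fn .
\end{equation}
So far we have used only that $\h\subset\fq$. Since $\g=\fp+N\wedge V$, we obtain
$T\in K(\h)$ if $\fs=\fsl(N)$.

\step{4}{Type (III) with $\fs=\fsp(N,\omega)$.}
Normalize $T$ as in Step 3. Define the surjection $J\colon V\to N$, with kernel $N^\perp$,
by $\omega(v,Jz)=\la v,z\ra$ for $v\in N$. By Lemma \ref{ricci}(a),
\[
B(a,b,Jz,Jz')=T(a,z,b,z')=\omega\big(T(a,z)b,Jz'\big)
\]
defines a 4-linear form on $N$. It is symmetric in the first two arguments by the Bianchi
identity, and then in the last two because $T$ is self-adjoint. Put
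\[
\beta(a,b,c,d)=B(a,b,c,d)-B(a,d,c,b).
\]
Then $T(a,z)|_N$ lies in $\fsp(N)$ if and only if $\beta(a,\cdot,Jz,\cdot)=0$.

If $\chi(a)=0$, then $T(a,z)=T(a,z-\chi(z)Y)$ lies in $T(\fp)\subset\h$. It is trace-free on
$N$ by \eqref{slN}, so it acts on $N$ by an element of $\fsp(N)$. Hence $\beta$ has the
factor $\chi(a)$. The alternation of $\beta$ over $a,b,d$ vanishes by the first symmetry of
$B$, so
\[
\beta(a,b,c,d)=\chi(a)\big(\chi(b)\mu(c,d)-\chi(d)\mu(c,b)\big)
\]
for a bilinear form $\mu$, which may be changed by terms $\nu\otimes\chi$. The alternation
over $b,c,d$ vanishes by the second symmetry. So the skew part of $\mu$ is divisible by
$\chi$, and we can take $\mu$ symmetric. By \eqref{slN} the $\omega$-trace of $\beta$ over
$b,d$ is zero. As $\chi|_N=\omega(\cdot,JX)$, this means $\mu(\cdot,JX)=0$.

The kernel of the symmetric form $\mu(J\cdot,J\cdot)$ on $V$ therefore contains
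$N^\perp+\C X=L^\perp$, so this form is an element $\kappa\in S^2L$. The tensor $T_\kappa$
is Ricci-flat, lies in $K(\fq)$, and its form $B$ is $\chi(a)\chi(b)\mu(c,d)$. After
subtracting it we have $\beta=0$, that is, $T(N,V)\subset\fsp(N)\ltimes\fn$. Hence
$T\in K(\h)$.

\step{5}{Type (IV).}
Apply Step 4 to $\h+\Lambda^2N$. Then $T$ is Ricci-flat, has values in
$\csp(N)\ltimes\Lambda^2N$, and $T(N,V)\subset\fsp(N)\ltimes\Lambda^2N$. It remains to show
that $T(N,V)$ is orthogonal to $\omega\in\Lambda^2N^*\subset\g$. Equivalently, $T(\omega)$
acts trivially on $N$, or on its dual $V/N\cong N^*$.

For $a,b\in N^*$ let $r(a,b)$ be the action of $T(a,b)$ on $V/N\cong N^*$, and let
$\mathrm{ric}(a,b)=\tr(w\mapsto r(w,a)b)$. Splitting the trace which defines $\Ric_T$ over
$N^*$ and $N$ gives $0=\Ric_T(a,b)=\mathrm{ric}(a,b)+\mathrm{ric}(b,a)$. Let $\sigma$ be the
symplectic form on $N^*$ dual to $\omega$. In index notation put
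$r_{abcd}=\sigma(r(a,b)c,d)$ and $\sigma^{ab}\sigma_{cb}=\delta^a_c$. Since $r$ has values in
$\csp(N^*)$,
\begin{equation}\label{tau}
r_{abcd}-r_{abdc}=\tau_{ab}\sigma_{cd}
\end{equation}
for a 2-form $\tau$. The Bianchi identity gives $\tau\wedge\sigma=0$, and hence
$\sigma^{ab}\tau_{ab}=0$ because $\dim N\geq4$. So $\sigma^{ab}r_{abcd}$ is symmetric in
$c,d$. On the other hand, by the Bianchi identity and \eqref{tau},
\[
\sigma^{ab}r_{abcd}=-2\sigma^{ab}r_{cabd}
=-2\sigma^{ab}(r_{cadb}+\tau_{ca}\sigma_{bd})=2\,\mathrm{ric}_{cd}+2\tau_{cd},
\]
which is skew. Thus $\sigma^{ab}r_{abcd}=0$, as was to be shown.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{cone} and \ref{list}}\label{proofs}

The theorems will be derived from a statement about arbitrary reductions.

\begin{proposition}\label{adapt}
Let $\h$ be a reduction on $(M,c)$, with distribution $\E$ as in \eqref{defE}. For odd $n$
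the formal ambient metric is adapted to $\h$. For even $n$ the image of $\Ob$ lies in $\E$,
and there is an open and dense set $M_0$, on which $\E$ has constant rank, such that near
each point of $M_0$ a formal ambient metric adapted to $\h$ exists. Its ambiguity can be
chosen analytic if $g$ is analytic. The ambiguities of adapted ambient metrics form an
affine space over the trace-free and divergence-free sections of $S^2\E$.
\end{proposition}

Steps 1--3 below give a short proof of the odd-dimensional case \cite{GW,CGGH} and of the
statement on $\Ob$, which is due to \cite{LL}. That only one order is critical was observed
in \cite{GW} for $\Ob=0$. For expansions of Yang--Mills fields at conformal infinity in
general, see \cite{GLWZ}. The existence at the critical order, in Steps 4--6, is the new
part.

\begin{proof}
We may assume $\h\neq\so(\T(M))$. A bar denotes the class modulo $\h$.

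\step{1}{The Yang--Mills equation.}
As $\tg$ is Ricci-flat, the contracted Bianchi identity says that the endomorphism-valued
2-form $\tR$ is divergence-free. The non-zero entries of the inverse metric are
$\tg^{t\rho}=t^{-1}$, $\tg^{\rho\rho}=-2\rho t^{-2}$ and $\tg^{ij}=t^{-2}g_\rho^{ij}$. The
volume density is $t^{n+1}v$, with $v=|\det g_\rho|^{1/2}$. By \eqref{curv},
\[
\tR^{tj}=t^{-3}g_\rho^{jk}A_k',\qquad \tR^{\rho j}=-2\rho t^{-4}g_\rho^{jk}A_k',\qquad
\tR^{ij}=t^{-4}F^{ij},\qquad \tR^{t\rho}=0,
\]
where the indices of $F$ are raised with $g_\rho$. Let $D$ be $\nc+A$, coupled to the
Levi-Civita connection of $g_\rho$. The $j$- and $t$-components of the divergence give
\begin{align}
2v^{-1}\big(\rho\,v\,g_\rho^{jk}A_k'\big)'-(n-2)\,g_\rho^{jk}A_k'&=D_iF^{ij},\label{ym1}\\
g_\rho^{ij}D_iA_j'&=0.\label{ym2}
\end{align}

\step{2}{There is only one critical order.}
Suppose that $\bar A=\rho^ka(\lambda)+O(\rho^{k+1})$, with $k\geq1$ and $a$ polynomial in
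$\lambda$. Since $\h$ is a reduction, the classes of $F$ and $D_iF^{ij}$ are $O(\rho^k)$. The
coefficient of $\rho^{k-1}$ in \eqref{ym1} therefore yields
\[
(2k+2-n+2\partial_\lambda)(k+\partial_\lambda)\,a=0 .
\]
Hence $a=0$ if $2k+2\neq n$, and $\partial_\lambda a=0$ if $2k+2=n$. For odd $n$, induction
gives $\bar A=0$. From now on let $n=2m$, and let $S$ be the coefficient of
$\rho^{m-1}\lambda^0$ in $A$. Then
\begin{equation}\label{crit}
\bar A=\rho^{m-1}\bar S+O(\rho^m),\qquad\text{and $\bar A=0$ if and only if $\bar S=0$.}
\end{equation}
As $A=O(\rho)$, the class of $[A_i,A_j']$ is $O(\rho^{m-1})$. So the coefficient of
$\rho^{m-2}$ in \eqref{ym2} gives
\begin{equation}\label{cons}
g^{ij}\nc_i\bar S_j=0 .
\end{equation}

\step{3}{Dependence on the ambiguity.}
For a symmetric tensor $\kappa$ let $X\wedge\kappa$ be the 1-form $Z\mapsto X\wedge\kappa(Z)$.
Replace $h$ by $h+\kappa$, where $\kappa$ is trace-free and divergence-free. Then $g_\rho$ and
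$u$ change by $O(\rho^m)$, and $g_\rho'$ changes by $m\rho^{m-1}\kappa+O(\rho^m)$. By
\eqref{chr},
\begin{equation}\label{shift}
S\quad\text{changes to}\quad S+\tfrac m2\,X\wedge\kappa .
\end{equation}
Together with \eqref{crit} this proves the last claim of the proposition. The same computation
shows that the coefficient of $\rho^{m-1}\lambda$ in $A$ is $\frac m2X\wedge g^{(m,1)}$. It has
values in $\h$ by \eqref{crit}, so the image of $\Ob$ lies in $\E$.

\step{4}{The set $M_0$.}
The real lightcone in $\R^{p+1,q+1}$ is Zariski dense in the complex one, and so is each of its
non-empty open subsets. The conclusions of Proposition \ref{key} pass to real data by taking
real parts. Let $\mathcal G$ be the interior of the set of real lightlike vectors $\zeta\neq0$
for which these conclusions hold and $\dim(\h\cap\fa_\zeta)$ is minimal. It is open and dense in
the lightcone, and invariant under scaling and under the normalizer of $\h$. Let $M_0$ be the
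open set of points at which $X\in\mathcal G$.

The density of $M_0$ is an instance of the curved orbit decomposition \cite{CGH}, and can be
seen directly. On a small ball $U$ choose a frame of $\T(U)$ in which the connection form
$\theta$ has values in $\hol(U,c)$. In this frame $\h$ is constant, and $X$ is a map $\zeta$
from $U$ to the lightcone. By \eqref{trac}, $\zeta$ and the image of $d\zeta+\theta\zeta$ span
$\zeta^\perp$. Hence
\begin{equation}\label{subm}
\R_+\times Hol(U,c)\times U\ni(s,b,x)\longmapsto s\,b\,\zeta(x)
\end{equation}
is a submersion into the lightcone. Its image meets $\mathcal G$, and by invariance $U$ meets
$M_0$.

\step{5}{The algebraic correction.}
Near a point of $M_0$ take any formal ambient metric, with analytic ambiguity if $g$ is
analytic. At $t=1$, its curvature is a series whose coefficients are Ricci-flat curvature
tensors on $\T_x(M)$. Let $T$ be the coefficient of $\rho^{m-2}\lambda^0$. By \eqref{crit},
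\[
\bar F=O(\rho^{m-1}),\qquad \bar A'=(m-1)\rho^{m-2}\bar S+O(\rho^{m-1}).
\]
The frame \eqref{frame} equals $X,\partial_i,Y$ up to $O(\rho)$. So \eqref{curv} shows that the
class of $\tR$ is $\rho^{m-2}\bar T+O(\rho^{m-1})$, with
\[
\bar T(X,\cdot)=0,\qquad \bar T(\partial_i,\partial_j)=0,\qquad
\bar T(Y,\partial_i)=(m-1)\bar S_i .
\]
The first two equations say that $T(\fp)\subset\h$. By Proposition \ref{key} and \eqref{Tk}
there is at each point a trace-free symmetric $\kappa$ with
\begin{equation}\label{Sk}
S\equiv X\wedge\kappa\mod\h .
\end{equation}
On $M_0$ the distribution $\E$ is totally lightlike and of constant rank. So the kernel of the
bundle map $\kappa\mapsto X\wedge\kappa$ mod $\h$, on trace-free symmetric tensors, is the bundle
$S^2\E$. Hence $\kappa$ can be chosen locally smooth, and analytic in the analytic case.

\step{6}{The divergence constraint.}
For any trace-free symmetric $\kappa$, formula \eqref{trac} gives
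\begin{equation}\label{divk}
g^{ij}\nc_i(X\wedge\kappa)_j
=g^{ij}\partial_i\wedge\kappa(\partial_j)+X\wedge\dv\kappa-(\tr\kappa)X\wedge Y
=X\wedge\dv\kappa .
\end{equation}
By \eqref{cons} and \eqref{Sk}, the tensor $\kappa$ of Step 5 has $\dv\kappa\in\Gamma(\E)$.
Formula \eqref{divk} also shows that $\dv$ maps $\Gamma(S^2\E)$ into $\Gamma(\E)$, because $\h$
is parallel.

We claim that locally $\dv\kappa=\dv\kappa_0$ for some $\kappa_0\in\Gamma(S^2\E)$. This is clear
if $\E=0$. Otherwise choose a local frame $e_\alpha$ of $\E$ and a function $s$ with
$e_\alpha(s)=1$ for all $\alpha$, and try $\kappa_0=\sum f_\alpha\,e_\alpha\otimes e_\alpha$. The
equation becomes
\begin{equation}\label{hyp}
e_\alpha(f_\alpha)+\sum\nolimits_\beta c_{\alpha\beta}f_\beta=(\dv\kappa)_\alpha ,
\end{equation}
where $\dv(e_\beta\otimes e_\beta)=\sum_\alpha c_{\alpha\beta}e_\alpha$. This linear system has a
real diagonal principal part, so it is symmetric hyperbolic with time $s$. It has local solutions
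for arbitrary initial data, and analytic ones in the analytic case by the Cauchy--Kovalevskaya
theorem.

Now $\kappa-\kappa_0$ is trace-free and divergence-free, and still satisfies \eqref{Sk}. By (A2),
$h-\frac2m(\kappa-\kappa_0)$ is the ambiguity of a formal ambient metric. For this metric
$\bar S=0$ by \eqref{shift}, so it is adapted to $\h$ by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (c) are Proposition \ref{adapt} for $\h=\hol(M,c)$. In the analytic case the adapted
ambient metric converges by (A3), and Lemma \ref{conv} gives
\[
\hol(U,c)\subset\hol(\tg)\subset\hol(M,c).
\]
The outer terms agree for an analytic connection \cite[Section II.10]{KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
The substitution $\rho=\pm r^2/2$, $s=rt$ turns \eqref{amb} into
\begin{equation}\label{poin}
\tg=\pm ds^2+s^2g_{\mathrm E},\qquad g_{\mathrm E}=r^{-2}\big(g_{\pm r^2/2}\mp dr^2\big).
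\end{equation}
So the analytic statement follows from Theorem \ref{main}(b).

Let $c$ be smooth. On an open and dense set the dimension of the infinitesimal holonomy algebra is
locally constant. On a small coordinate ball $U$ in this set, the infinitesimal and the local
holonomy algebra at each point agree with $\h=\hol(U,c)$, see \cite[Section II.10]{KN}. It suffices
to realize $\h$ by an analytic conformal structure. Choose an orthonormal frame $f$ of $\T(U)$ in
which the connection form has values in $\h$. These properties amount to a polynomial system of
partial differential equations, with constant real coefficients, for $w=(g,g^{-1},f,f^{-1})$. We
approximate $w$ by an analytic solution, using standard differential algebra
\cite[Chapters VIII and IX]{Ritt}.

For non-empty open $U'\subset U$ let $I(U')$ be the radical differential ideal of all real
differential polynomials which vanish on $w|_{U'}$. By the Ritt--Raudenbush theorem we may choose
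$U'$ so that $I=I(U')$ is maximal among these ideals. Then $I$ is prime. Indeed, if $Q_1Q_2\in I$
and $Q_1\notin I$, then $Q_2(w)$ vanishes on a non-empty open subset of $U'$, so $Q_2\in I$ by
maximality. Take a characteristic set of $I$ for an orderly Riquier ranking. The product of its
initials and separants is not in $I$, so it is non-zero on $w$ at some $x\in U'$. Near the jet of
$w$ at $x$, the characteristic set can be solved for its leading derivatives. The result is an
analytic passive orthonomic system whose solutions are zeros of $I$. For large $k$, prescribe the
parametric derivatives at $x$ to be those of $w$ up to order $k$, and zero beyond. Riquier's theorem
gives a real-analytic solution. It has the same $k$-jet as $w$, since the ranking is orderly.

This solution is an analytic conformal structure whose holonomy algebra lies in $\h$. For large $k$
its infinitesimal holonomy algebra at $x$ is all of $\h$.
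\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Let $\h=\hol(M,c)$. If $\E=0$ on $M_0$, then Proposition \ref{adapt} gives $\Ob=0$ on $M_0$, and
hence on $M$. It also shows that the adapted ambient metric is locally unique, so the local ones
patch together. They have no logarithms by (A2).

Otherwise $\h\cap\fa_\zeta\neq0$ for all real lightlike $\zeta\neq0$, and Proposition \ref{class}
applies to $\h\otimes\C$. We show that $\h$ is then in the list. In case (I), the only real form of
$\spin(7,\C)$ acting on an indefinite $\R^8$ is $\spin(3,4)$. In cases (III) and (IV) the subspace
$N$ is real because it is unique, and then $\fs$ is $\fsl$ or $\fsp$ of its real points. In (IV), the
quotient of $\h$ by $\fsp(N)\ltimes\Lambda^2_0N$ is zero or spanned by an element
$\mathrm{id}_N+\gamma\omega^{-1}$, and conjugation by an element of $\exp(\R\omega^{-1})$ makes
$\gamma=0$.

In case (II), the coefficients of the curvature of an adapted ambient metric are Ricci-flat elements
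of $K(\h)$. By Lemma \ref{ricci} they have values in $[\h,\h]$, whose complexification is $\fsl(N)$.
So $R^{nc}$, the constant term of $F$, has values in $[\h,\h]$ on $M_0$, and hence on $M$. By the
Ambrose--Singer theorem $\h=[\h,\h]$; in the unitary case this is known from \cite{CG,Leit08}.
Complex conjugation either preserves or interchanges $N$ and $N^*$, which gives $\fsl(m+1,\R)$ and
$\su(r,s)$ respectively.
\end{proof}

\section{Application to twistor spinors}\label{spinors}

Twistor spinors $\varphi$ of $(M,g)$ correspond bijectively to parallel sections $\psi$ of the spin
tractor bundle, whose fibre is the spinor module of $\R^{p+1,q+1}$, see \cite{BJ}. Such a $\psi$ is
annihilated by $\hol(M,c)$. The trivialization of Section \ref{basic} identifies the spinor bundle of
an ambient metric with the spin tractor bundle, and the spinor derivative in the directions of $M$
becomes $\nc+A$. A parallel ambient spinor does not depend on $t$ and $\rho$. Letting $\rho\to0$ shows
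that it is a parallel spin tractor. We call the corresponding twistor spinor its \emph{boundary value}.

We shall use the following result of \cite[Section 4]{Lis}. If some non-zero tractor annihilates $\psi$
under Clifford multiplication, then locally, on an open and dense set, $\varphi$ is parallel for a
metric in the conformal class.

\begin{proof}[Proof of Theorem \ref{twistor}]
(a) Take $\tg$ from Theorem \ref{main}(b) over a ball $U$, and let $g_{\mathrm E}$ be given by
\eqref{poin} on the side $\rho<0$. This metric is Einstein, because its cone is Ricci-flat, and it has
conformal infinity $(U,[g])$. A parallel spin tractor on $U$ is annihilated by $\hol(U,c)=\hol(M,c)$,
and hence by $A$. So its constant extension is a parallel spinor of the cone. Thus taking boundary values
is a bijection. Parallel spinors of a cone correspond to Killing spinors of its base \cite{Baer,Boh}.

\medskip
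(b) Let $\psi\neq0$. By Theorem \ref{list} we only have to consider type (III), since $\so(p+1,q+1)$
annihilates no spinor. We show that $N\cdot\psi=0$, so that the result of \cite{Lis} applies. If
$N\neq N^\perp$, choose $w\in N^\perp$ of non-zero length. For $v\in N$ we have $w\wedge v\in\hol(M,c)$,
so $w\cdot v\cdot\psi=0$ and $v\cdot\psi=0$. If $N=N^\perp$ has dimension $k$, the spinor module is
$\Lambda^\bullet N$ as an $\fs$-module, and $N$ acts by exterior multiplication. As $\Lambda^2N$
annihilates $\psi$, we have $\psi\in\Lambda^{k-1}N\oplus\Lambda^kN$. The first summand has no
$\fs$-invariants, so $\psi\in\Lambda^kN$ and again $N\cdot\psi=0$.

\medskip
(c) By \cite{HS} there is locally a twistor spinor $\varphi$ with $\D=\{Z\mid Z\cdot\varphi=0\}$, whose
spin tractor $\psi$ has stabilizer $\h\cong\spin(3,4)$. This $\h$ is a reduction, and $\psi$ extends to a
parallel spinor exactly for the ambient metrics adapted to $\h$. The equation $Z\cdot X\cdot\psi=0$ is
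equivalent to $Z\cdot\varphi=0$, so $\E=\D$. The group $Spin(3,4)$ is transitive on lightlike lines, so
$M_0=M$. Proposition \ref{adapt} now gives adapted ambient metrics near every point, together with their
parametrization.

It remains to make the holonomy equal to $\h$. Work on a small ball $U$, and let $h$ be an adapted analytic
ambiguity. Solving the homogeneous system \eqref{hyp} with initial data $f_\alpha=1$ gives a
divergence-free analytic $\kappa\in\Gamma(S^2\D)$ of rank 3. For $y\in U$ let $\fk_y\subset\h_y$ be spanned
by the sections $X\wedge\kappa(\partial_i)$ and all their iterated covariant derivatives at $y$. On some
smaller ball, $\fk$ has constant rank and is therefore parallel. There it contains $\h\cap\fa_X$. By the
submersion \eqref{subm} it contains $\h\cap\fa_\zeta$ for all lightlike $\zeta$ near $X$, and thus the
conjugates of $\h\cap\fa_X$ under a neighbourhood of the identity in $Spin(3,4)$. These span a non-zero
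ideal of the simple algebra $\h$. So $\fk_y=\h_y$ at some point $y$.

Consider the adapted ambiguity $h+\tau\kappa$ with $\tau\in\R$. By \eqref{shift} its coefficient $S$ is
$S^\tau=S^0+\frac m2\tau X\wedge\kappa$. Fix $\tau$ so large that finitely many covariant derivatives of the
sections $S^\tau_i$ span $\h$ at $y$. By analyticity they span $\h$ on a dense subset of $U$. Over any ball in
$U$ to which Lemma \ref{conv} applies, the ambient holonomy algebra is a parallel subbundle of $\h$ which
contains the $S_i^\tau$. It therefore equals $\h$.
\end{proof}

\end{document}
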